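\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title[From Bost to Bass by the diagonal]{A diagonal proof that the Bost conjecture implies the Bass conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berrick, Chatterji and Mislin proved that rational surjectivity of the Bost assembly map implies the $\ell^1$ Bass conjecture. We give a one-page proof, using the diagonal $G\to G^n$, cellular approximation and the K\"unneth formula. With Lafforgue's theorem, this yields the Bass conjecture for amenable groups. In an independent section we remove Lafforgue's theorem from the group ring case, by giving a short percolation proof of OpenAI's recent theorem that every group satisfies the Bass conjecture.
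\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group, and let $[g]$ be the conjugacy class of $g\in G$. For a square matrix $a=\sum_h a(h)h$ over $\ell^1G$, put
\[
\tau_g(a)=\sum_{h\in[g]}\tr a(h).
\]
This is a trace, so it defines a homomorphism $\tau_g\colon K_0(\ell^1G)\to\C$. These numbers are the coefficients of the Hattori--Stallings trace. The Bass conjecture \cite{Bass,BCM} has three forms, each concerning idempotent matrices $e$.
\begin{itemize}
\item \emph{Classical:} if $e$ has entries in $\Z G$, then $\tau_g(e)=0$ for $g\ne1$.
\item \emph{Complex:} if $e$ has entries in $\C G$, then $\tau_g(e)=0$ for $g$ of infinite order.
\item \emph{$\ell^1$:} if $e$ has entries in $\ell^1G$, then $\tau_g(e)\neq0$ for only finitely many classes $[g]$, and these consist of elements of finite order.
\end{itemize}

The main theorem of Berrick, Chatterji and Mislin, and its application, are as follows.

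\begin{thm}[{\cite[Theorem 1.4]{BCM}}]\label{A}
Let $G$ be a countable group whose Bost assembly map $\beta\colon K_0^G(\underline EG)\to K_0(\ell^1G)$ is rationally surjective. Then $G$ satisfies the $\ell^1$ Bass conjecture.
\end{thm}

\begin{cor}[\cite{BCM}]\label{B}
Amenable groups satisfy all three Bass conjectures.
\end{cor}

\subsection*{Previous work}
Earlier cases of the group ring conjectures are due to Bass \cite{Bass}, Linnell \cite{Linnell}, Eckmann \cite{Eckmann}, Emmanouil \cite{Emmanouil}, and Farrell and Linnell \cite{FL}.

The proof of Theorem~\ref{A} in \cite{BCM} embeds $G$ in an infinite tower of HNN extensions. Britton's lemma shows that conjugacy classes stay distinct, and the theory of binate groups shows that centralizers become acyclic. The equivariant $K$-homology of the resulting group is then controlled by Bredon homology, two spectral sequences, a projectivity theorem of L\"uck and Artin induction. For classes given by Dirac operators, the values of $\tau_g$ can also be computed by heat kernel methods \cite{WW}.

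The strongest results now known are in two 2026 preprints of OpenAI. The first proves the following.

\begin{thm}[\cite{O1}]\label{C}
Every group satisfies the complex and classical Bass conjectures.
\end{thm}

Its proof constructs equivariant separating filtrations of nearly minimal area, parametrized by a free action on a probability space. The second preprint \cite{O2} proves the $\ell^1$ conjecture for every group, and so contains Theorem~\ref{A}. It uses a multiscale construction of connection forms and three kinds of curvature estimate.

\subsection*{What is new}
The statements above are known. We give two new proofs.

\emph{Section~\ref{s:diag} proves Theorem~\ref{A}}, with the same hypothesis and the same conclusion, including finite support. It uses only formal properties of $K$-homology and assembly. There are no acyclic groups, spectral sequences, Chern characters, index theorems or estimates. The idea is that the diagonal $G\to G^n$ preserves the trace coefficient, while for large $n$ it pushes a $K$-homology class into subgroups that have a finite factor. Section~\ref{s:cor} deduces Corollary~\ref{B} using Lafforgue's theorem, as in \cite{BCM}.

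\emph{Section~\ref{s:perc} proves Theorem~\ref{C}.} We follow the algebraic outline of \cite{O1}, but replace its separating filtrations by one explicit random chain map. In particular, the classical Bass conjecture for amenable groups \cite[Theorem 1.2]{BCM} gets a short proof that uses no operator $K$-theory. This section is not needed for Theorem~\ref{A} or Corollary~\ref{B}. We do not reprove the unconditional $\ell^1$ theorem of \cite{O2}.

\section{Proof of Theorem \ref{A}}\label{s:diag}

\subsection{Standard background}
Groups in this section are countable. A \emph{$\Gamma$-complex} means a $\Gamma$-CW-complex with finite stabilizers and finitely many orbits of cells. For a pair of $\Gamma$-complexes put $K_*^\Gamma(X,A)=KK_*^\Gamma(C_0(X\setminus A),\C)$. Lafforgue \cite[\S1.7]{Laf} defines maps $\beta\colon K_0^\Gamma(X)\to K_0(\ell^1\Gamma)$, natural in $X$. The Bost assembly map is their colimit over the $\Gamma$-complexes $X\subset\underline E\Gamma$. We use three standard properties; see \cite{Kas,MV} for equivariant $K$-homology.

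\begin{itemize}
\item[(H)] $K^\Gamma_*$ is a $\Z/2$-graded $\Gamma$-homology theory. For finite $F\le\Gamma$, the group $K_*^\Gamma(\Gamma/F)$ is the representation ring $R(F)$, in degree $0$.
\item[(P)] There is a natural external product
\[
K_*^\Gamma(X,A)\otimes K_*^{\Gamma'}(X',A')\to
K_*^{\Gamma\times\Gamma'}(X\times X',\,A\times X'\cup X\times A').
\]
It commutes with boundary maps up to sign. On orbits it is the outer tensor product of representations.
\item[(N)] For an injection $\varphi\colon\Lambda\to\Gamma$ and a $\Lambda$-complex $Y$, induction is an isomorphism $\ind\colon K_*^\Lambda(Y)\to K_*^\Gamma(\Gamma\times_\Lambda Y)$, and $\beta\circ\ind=\varphi_*\circ\beta$.
\end{itemize}

The last identity is the naturality of assembly under inclusions of groups, which \cite[\S5]{BCM} also uses. It can be read off from the definition, as follows. If $x$ is represented on a Hilbert space $\mathcal H$, then $\beta(x)$ is obtained by compressing the descended cycle on $\ell^1(\Lambda,\mathcal H)$ by the idempotent $\lambda\mapsto c\cdot\lambda(c)$. Here $c\in C_c(Y)$ is a cut-off function: $\sum_\lambda\lambda(c)^2=1$. Extended by zero, $c$ is a cut-off function on $\Gamma\times_\Lambda Y$, and its idempotent vanishes off $\Lambda$. So the cycle for $\beta(\ind x)$ is the cycle for $\beta(x)$ with scalars extended to $\ell^1\Gamma$.

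Write $h^\Gamma=(K_0^\Gamma\oplus K_1^\Gamma)\otimes\Q$.

\begin{lemma}[K\"unneth formula]\label{kun}
The product \textup{(P)} is an isomorphism after tensoring with $\Q$.
\end{lemma}

\begin{proof}
Rationally, both sides are homology theories in each variable. By induction on cells and the five lemma, it suffices to treat two orbits. There the map is $R(F)\otimes R(F')\to R(F\times F')$, which is an isomorphism.
\end{proof}

\subsection{The diagonal argument}

\begin{prop}\label{fix}
Let $X$ be a $G$-complex, and suppose that $g\in G$ fixes no vertex of $X$. Then $\tau_g(\beta x)=0$ for all $x\in K_0^G(X)$.
\end{prop}

\begin{proof}
Choose $n>\dim X$. Let $\Delta\colon G\to G^n$ be the diagonal, and put $\mathbf g=(g,\dots,g)$. The diagonal of $X$ extends to a $G^n$-map
\[
\delta\colon G^n\times_GX\to X^n .
\]
Put $y=\delta_*\ind x\in K_0^{G^n}(X^n)$. By (N), $\beta y=\Delta_*\beta x$. An element $\Delta(h)$ is conjugate to $\mathbf g$ in $G^n$ exactly when $h$ is conjugate to $g$ in $G$. Hence
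\begin{equation}\label{same}
\tau_{\mathbf g}(\beta y)=\tau_g(\beta x).
\end{equation}

Let $X^{(0)}$ be the vertex set of $X$, and let $T\subset X^n$ consist of the points with some coordinate in $X^{(0)}$. Every cell of $X^n$ of dimension less than $n$ lies in $T$. The source of $\delta$ has dimension less than $n$, so equivariant cellular approximation deforms $\delta$ into $T$. Thus $y$ lies in the kernel of
\[
h^{G^n}(X^n)\to h^{G^n}(X^n,T).
\]
By Lemma~\ref{kun}, this map is the $n$th tensor power of $j\colon V\to h^G(X,X^{(0)})$, where $V=h^G(X)$. Therefore
\[
y\in\ker j^{\otimes n}=\sum_{i=1}^n V^{\otimes(i-1)}\otimes\ker j\otimes V^{\otimes(n-i)}.
\]
Now $\ker j$ is the image of $h^G(X^{(0)})$, and $X^{(0)}$ is a disjoint union of orbits $G/F$. So, rationally, $y$ is a linear combination of degree zero classes coming from the spaces
\[
X^{i-1}\times G/F\times X^{n-i}=G^n\times_\Lambda X^{n-1},
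\qquad \Lambda=G^{i-1}\times F\times G^{n-i},
\]
where $F$ is a vertex stabilizer. By (N), $\beta$ sends such a class into the image of $K_0(\ell^1\Lambda)$. But $F$ contains no conjugate of $g$, so $\Lambda$ contains no conjugate of $\mathbf g$, and $\tau_{\mathbf g}$ vanishes on $\ell^1\Lambda$. Hence $\tau_{\mathbf g}(\beta y)=0$, and \eqref{same} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\xi\in K_0(\ell^1G)$. By hypothesis, a positive multiple of $\xi$ equals $\beta x$ for some $G$-complex $X$ and some $x\in K_0^G(X)$. Let $F_1,\dots,F_r$ be the stabilizers of representatives of the vertex orbits of $X$. If $\tau_g(\xi)\ne0$, then by Proposition~\ref{fix} the element $g$ is conjugate into $F_1\cup\dots\cup F_r$. This is a finite set of elements of finite order.
\end{proof}

The deformation into $T$ is the classical argument bounding Lusternik--Schnirelmann category by dimension, in G.~W. Whitehead's formulation. Diagonals and the K\"unneth formula also drive the standard proofs that mitotic and binate groups are acyclic; see \cite{BDH}. Applying them directly to the trace makes the acyclic group unnecessary.

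\section{Amenable groups and integer coefficients}\label{s:cor}

If $e$ is supported in a subgroup $G_0\le G$, then $\tau_g(e)$ is the sum of the coefficients of $e$ at the $G_0$-conjugacy classes contained in $[g]$. So the $\ell^1$ conjecture reduces to countable subgroups, and the complex conjecture to finitely generated subgroups. The $\ell^1$ conjecture clearly implies the complex one. The next implication is a known consequence of \cite[Lemma 4.1]{Linnell}. We include the usual Frobenius argument.

\begin{lemma}\label{int}
The complex Bass conjecture for $G$ implies the classical one.
\end{lemma}

\begin{proof}
For a square matrix $a$ over $\Z G$, let $\tau(a)=\sum_{[g]}\tau_g(a)[g]$. Let $\psi_N$ be the linear map $[g]\mapsto[g^N]$. We claim that for $p$ prime and $k\geq1$,
\[
\tau(a^{p^k})\equiv\psi_p\,\tau(a^{p^{k-1}})\pmod{p^k}.
\]
Changing $a$ modulo $p^k$, we may assume its coefficients are nonnegative. Then $a$ is the adjacency matrix of a finite directed multigraph with edges labelled by $G$, and $\tau(a^N)$ counts closed walks of length $N$ by the conjugacy class of their label. The group $\Z/p^k$ rotates the closed walks of length $p^k$ and preserves this class. The walks in non-free orbits are exactly the $p$-fold repetitions of closed walks of length $p^{k-1}$. This proves the claim.

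For an idempotent $e$, letting $k\to\infty$ gives $\tau(e)=\psi_p\tau(e)$. Hence $\tau(e)=\psi_N\tau(e)$ for all $N\geq1$. By assumption $\tau(e)$ is supported on finitely many classes of finite order. Take $N$ divisible by all these orders.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
A countable amenable group acts properly by affine isometries on a Hilbert space \cite{BCV}. For such groups the Bost assembly map is an isomorphism \cite{Laf}. Apply Theorem~\ref{A} and the reductions above.
\end{proof}

\section{An elementary proof of Theorem \ref{C}}\label{s:perc}

Let $Y$ be the vertex set of a connected graph whose balls of radius $1$ have at most $D$ elements, and let $d$ be the graph distance. Let a group $H$ act on the graph, freely on $Y$. A \emph{path} is a tuple $y=(y_0,\dots,y_m)$ with $d(y_{i-1},y_i)\le1$ for all $i$.

Let $C_*(Y)$ be the oriented chain complex, over $\C$, of the full simplex on $Y$. Thus $[y]=[y_0,\dots,y_m]$ is alternating in its entries, and every cycle of positive degree is a boundary. A chain $z$ is a \emph{cycle mod $H$} if $\partial z$ is a sum of chains of the form $hb-b$. Equivalently, every $H$-invariant linear functional vanishes on $\partial z$. An \emph{invariant cocycle} is an $H$-invariant linear map $\omega\colon C_m(Y)\to\C$ with $\omega\partial=0$.

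\subsection{Cycles made of long paths}
The following is the case of the sparse-chain theorem of \cite[\S2]{O1} that is needed. The comparison of the volume $1/m!$ with gradients of size $\sqrt m$ also comes from \cite{O1}. Our proof uses exponential clocks, as in \cite{BNS}, and the mass transport principle \cite{BLPS}.

\begin{prop}\label{sparse}
Let $m$ be sufficiently large in terms of $D$. If $z\in C_m(Y)$ is a linear combination of paths and a cycle mod $H$, then $\omega(z)=0$ for every invariant cocycle $\omega$.
\end{prop}

\begin{proof}
By Stirling's formula, for large $m$ we can choose $\varepsilon$ with
\[
\varepsilon_m:=\frac{(D^3\sqrt{m+4}\,)^{m+1}}{(m+1)!}<\varepsilon<D^{-14m}.
\]
Write $z=\sum_{y\in I}c(y)[y]$, where $I$ is a finite set of paths without repeated vertices. Translating terms by $H$ affects neither the hypothesis nor $\omega(z)$, so we may assume that these paths lie in distinct orbits. Put $P=HI$, and extend $c$ invariantly to $P$. For $y\in P$, let $N(y)$ be the ball of radius $3m$ about $y_0$. It has at most $D^{3m}$ elements.

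\smallskip
\emph{Step 1: a random chain map.}
A point of the full simplex is a finitely supported probability measure $p$ on $Y$. For $v\in Y$ put
\[
a_v(p)=\sum_{u\in Y}p(u)\max\{2m-d(v,u),0\},\qquad w_v=a_v^m,\qquad W=\sum_vw_v .
\]
At each $p$ the last sum is finite and positive. Let $(E_v)_{v\in Y}$ be independent exponential random variables of mean $1$. Say that $v$ \emph{wins at $p$} if it maximizes $w_v(p)/E_v$. At any fixed $p$, the winner is almost surely unique.

Subdivide the full simplex barycentrically $r$ times, and send each of the countably many resulting vertices to its winner. Almost surely this defines an augmentation-preserving chain map $\Phi\colon C_*(Y)\to C_*(Y)$. On a given simplex, $\Phi$ takes only finitely many values. For $y\in P$, the chain $\Phi[y]$ has its vertices in $N(y)$ and depends only on the $E_v$ with $v\in N(y)$.

The expectation $\E\Phi$ is an $H$-equivariant chain map. Simplex stabilizers are finite, so $C_*(Y)$ is a projective resolution of $\C$ over $\C H$. Hence $\E\Phi$ is equivariantly chain homotopic to the identity, and
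\begin{equation}\label{avg}
\omega(z)=\E\,\omega(\Phi z).
\end{equation}

\smallskip
\emph{Step 2: few paths survive.}
Say that $y\in P$ \emph{survives} if $\Phi[y]\ne0$. We show that for large $r$ this has probability at most $\varepsilon$.

Parametrize the simplex of $y$ by giving $y_i$ the mass $s_{i+1}-s_i$, where
\[
0=s_0\le s_1\le\dots\le s_m\le s_{m+1}=1.
\]
The parameter domain has volume $1/m!$. Since $y$ is a path, $|\partial a_v/\partial s_i|\le1$ and $a_{y_0}\ge m$. In particular $W^{1/m}\geq m$. Also $a_v\le 2m$, and $a_v=0$ for $v\notin N(y)$. So the vector $b_v=(w_v,\nabla w_v)\in\mathbb R^{m+1}$ has length at most $m\sqrt{m+4}\,a_v^{m-1}$. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_v|b_v|\le m\sqrt{m+4}\;|N(y)|^{1/m}\,W^{1-1/m}\le D^3\sqrt{m+4}\;W .
\end{equation}

Let $A\subset N(y)$ have $m+1$ elements. Say that $A$ \emph{ties} if all its elements win at a common point of this simplex. In that case there are $\lambda>0$, a parameter $s$, and numbers $u_v\geq0$ such that
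\[
E_v=\lambda w_v(s)\quad(v\in A),\qquad
E_v=\lambda w_v(s)+u_v\quad(v\in N(y)\setminus A).
\]
These formulas define a smooth map $(\lambda,s,u)\mapsto(E_v)_{v\in N(y)}$ with absolute Jacobian $\lambda^m|\det(b_v)_{v\in A}|$. The probability density at the image point is $\exp(-\lambda W-\sum u_v)$. The change of variables inequality, which does not require injectivity, and Hadamard's inequality give
\[
\Pr(A\text{ ties})\le\int\!\!\int_0^\infty\lambda^m e^{-\lambda W}\,|\det(b_v)_{v\in A}|\,d\lambda\,ds
\le m!\int\prod_{v\in A}\frac{|b_v|}{W}\,ds .
\]
Summing over $A$ and using \eqref{holder}, we obtain
\[
\Pr(\text{some }A\text{ ties})\le\frac{m!}{(m+1)!}\int\Big(\sum_v\frac{|b_v|}W\Big)^{m+1}ds\le\varepsilon_m .
\]

If $y$ survives, then some simplex of its subdivision has $m+1$ distinct winners at its vertices. If this happens for infinitely many $r$, then some $A$ ties, by compactness and continuity. Hence $\limsup_r\Pr(y\text{ survives})\le\varepsilon_m$. Since $P$ has finitely many orbits, we can fix $r$ so that every $y\in P$ survives with probability at most $\varepsilon$.

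\smallskip
\emph{Step 3: the survivors form finite clusters.}
Call $y,y'\in P$ \emph{neighbours} if $N(y)\cap N(y')\ne\varnothing$. A path has at most $D^{6m}D^m=D^{7m}$ neighbours. A \emph{cluster} is a connected component of the set of survivors under this relation.

Suppose that $y$ lies in an infinite cluster. For every $L$, that cluster contains a geodesic $y=y^0,y^1,\dots,y^{2L}$, and the sets $N(y^0),N(y^2),\dots,N(y^{2L})$ are pairwise disjoint. There are at most $D^{14mL}$ candidates for such a sequence. By independence, each consists of survivors with probability at most $\varepsilon^L$. As $(D^{14m}\varepsilon)^L\to0$, almost surely all clusters are finite.

For a cluster $K$, put $z_K=\sum_{y\in K}c(y)\Phi[y]$. The locally finite chain
\[
\sum_Kz_K=\sum_{h\in H}\Phi(hz)
\]
has boundary $\sum_h\Phi(h\,\partial z)=0$, because $z$ is a cycle mod $H$. Different $z_K$ have disjoint vertex sets, so each $z_K$ is a cycle. Being finite, it is a boundary. Thus $\omega(z_K)=0$.

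\smallskip
\emph{Step 4: mass transport.}
For $y,y'\in P$, let $M(y,y')$ be the expectation of the random variable that equals $c(y)\,\omega(\Phi[y])/|K|$ if $y$ and $y'$ lie in the same cluster $K$, and is zero otherwise. Then $M(hy,hy')=M(y,y')$. Summing over the $H$-orbits of $P\times P$ in two ways gives
\[
\sum_{y\in I}\sum_{y'\in P}M(y,y')=\sum_{y'\in I}\sum_{y\in P}M(y,y').
\]
The sums converge absolutely, also with absolute values inside the expectations, because $\Phi[y]$ takes finitely many values for each $y\in I$. The left side is $\E\,\omega(\Phi z)$. The right side is zero, since every $\omega(z_K)$ is zero. Now apply \eqref{avg}.
\end{proof}

\subsection{The trace as the value of a cocycle}
It remains to express $\tau_g(e)$ as a multiple of some $\omega(z)$. This is the cyclic homology method of Burghelea and Eckmann \cite{Bur,Eckmann}. We use the explicit cycle of \cite{O1} and a transgression like that in \cite[\S3]{O2}.

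\begin{proof}[Proof of Theorem~\ref{C}]
Let $e$ be an idempotent matrix over $\C G$, and let $g$ have infinite order. By Section~\ref{s:cor}, it suffices to prove $\tau_g(e)=0$ when $G$ is finitely generated. Choose a finite symmetric generating set $S$ containing $1$ and the support of $e$, and put $D=|S|$. Let $Z$ be the centralizer of $g$. The group $H=Z/\langle g\rangle$ acts freely on $Y=\langle g\rangle\backslash G$ and preserves the edges $\bar x\sim\overline{xs}$, $s\in S$. Fix an even number $m=2k$ large enough for Proposition~\ref{sparse}.

\smallskip
\emph{The cycle.}
For $x=(x_0,\dots,x_j)\in G^{j+1}$ and a $Z$-invariant function $f$ on $G^{j+1}$, put
\[
\mu(x)=\tr\big(e(x_0^{-1}x_1)\cdots e(x_{j-1}^{-1}x_j)\,e(x_j^{-1}gx_0)\big),
\qquad
\langle f\rangle=\sum_{x\in Z\backslash G^{j+1}}\mu(x)f(x).
\]
The increments $x_0^{-1}x_1,\dots,x_j^{-1}gx_0$ identify $Z\backslash G^{j+1}$ with the set of $(j+1)$-tuples whose product lies in $[g]$. So the sum is finite, and $\langle1\rangle=\tau_g(e^{j+1})=\tau_g(e)$.

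Let $\rho x=(x_1,\dots,x_j,gx_0)$, and let $d_i$ delete $x_i$. Cyclicity of the trace gives $\langle f\circ\rho\rangle=\langle f\rangle$. Summing over the deleted entry and using $e^2=e$ gives $\langle f\circ d_i\rangle=\langle f\rangle$. With $\delta f=\sum_i(-1)^if\circ d_i$, it follows that
\begin{equation}\label{cyc}
f\circ\rho=-f\quad\Longrightarrow\quad\langle\delta f\rangle=0 .
\end{equation}

Put $z=\sum_x\mu(x)[\bar x_0,\dots,\bar x_m]$, summed over representatives of $Z\backslash G^{m+1}$. This is a linear combination of paths. An invariant functional on $C_{m-1}(Y)$ defines a $Z$-invariant function $f$ on $G^m$, and $f\circ\rho=-f$ because $m$ is even. Its value on $\partial z$ is $\langle\delta f\rangle=0$. So $z$ is a cycle mod $H$.

\smallskip
\emph{The cocycle.}
Since $g$ has infinite order, $Z\times\Z$ acts freely on $G\times G$ by $(\zeta,n)(u,v)=(\zeta u,\zeta g^nv)$. Choosing orbit representatives, we obtain a $Z$-invariant function $\nu\colon G\times G\to\Z$ with
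\begin{equation}\label{nu}
\nu(u,gv)=\nu(u,v)+1,\qquad\text{and hence}\qquad\nu(gu,v)=\nu(u,v)-1 .
\end{equation}
Let $\Delta^j$ be the standard simplex, with barycentric coordinates $t_0,\dots,t_j$. For $x\in G^{j+1}$ define forms on $\Delta^j$ by
\begin{gather*}
\Omega_x=\sum_{a,b}\nu(x_a,x_b)\,dt_a\wedge dt_b,\qquad
\Omega=\sum_{a<b}dt_a\wedge dt_b,\\
\eta_x=\sum_{a,b}\big(\nu(x_a,x_b)-\tfrac12\sgn(b-a)\big)\,t_a\,dt_b .
\end{gather*}
Then $d\eta_x=\Omega_x-\Omega$. On the face $t_i=0$, all three restrict to the corresponding forms for $d_ix$. By \eqref{nu} and $\sum_a dt_a=0$, replacing one entry $x_a$ by $gx_a$ does not change $\Omega_x$. Therefore
\[
\omega[\bar x_0,\dots,\bar x_m]=\int_{\Delta^m}\Omega_x^k
\]
is well defined. It is alternating and $H$-invariant, and it is a cocycle by Stokes' theorem.

\smallskip
\emph{The evaluation.}
For $x\in G^m$ put
\[
f(x)=\int_{\Delta^{m-1}}\eta_x\wedge\sum_{i=0}^{k-1}\Omega_x^i\wedge\Omega^{k-1-i}.
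\]
Replace $x$ by $\rho x$, and rotate the coordinates $t_a$ in the same way. This leaves $\eta_x$ unchanged, because the change \eqref{nu} in $\nu$ cancels the change in $\frac12\sgn$. It also preserves $\Omega_x$, and hence $\Omega=\Omega_x-d\eta_x$. It reverses the orientation of $\Delta^{m-1}$, since $m$ is even. So $f\circ\rho=-f$.

On $\Delta^m$, the terms of $\Omega$ containing $dt_0$ sum to zero. The remaining skew matrix has all entries above the diagonal equal to $1$. Its Pfaffian is $1$, by induction and expansion along the first row. Thus $\Omega^k=k!\,dt_1\wedge\dots\wedge dt_m$. For $x\in G^{m+1}$, Stokes' theorem now gives
\[
\delta f(x)=\int_{\Delta^m}(\Omega_x^k-\Omega^k)=\omega[\bar x_0,\dots,\bar x_m]-\frac{k!}{m!}.
\]
Applying $\langle\,\cdot\,\rangle$ and \eqref{cyc} yields $\omega(z)=\frac{k!}{m!}\,\tau_g(e)$. By Proposition~\ref{sparse}, $\tau_g(e)=0$.
\end{proof}

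\end{document}
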